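\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rot}{\operatorname{Rot}}

\begin{document}

\title{Nonconvergence of the Vanishing Viscosity Limit for Trigonometric Polynomial Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(u_\e,c(\e))$ solve the viscous cell problem $\frac12|P+\nabla u|^2+V-\frac{\e}{2}\Delta u=c$ on the flat torus $\T^4$. We construct a trigonometric polynomial $V$ and a vector $P$ for which the inviscid problem has a continuum of normalized solutions, and each of them is an accumulation point of $u_\e$ as $\e\to0$. For the same data the Gibbs measures diverge and $c(\e)$ has no derivative at $\e=0$. This answers the vanishing viscosity selection problem negatively in the real-analytic class. We also obtain an analytic counterexample on $\T^3$, and an analytic incompressible drift whose principal Dirichlet eigenvalue has no limit as the diffusion vanishes.
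\end{abstract}

\section{Introduction and main result}

Since the work of P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan \cite{LPV}, the cell problem
\begin{equation}\label{cell}
\tfrac12|P+\nabla u|^2+V=c(0)\qquad\text{on }\T^n=(\R/2\pi\Z)^n
\end{equation}
has been common ground for analysts and dynamicists. Given a smooth potential $V$ and $P\in\R^n$, exactly one constant $c(0)$ admits viscosity solutions. The weak KAM theory of A. Fathi \cite{Fathi} describes these solutions through action-minimizing orbits. In general they are not unique up to constants. Uniqueness is restored by adding a viscosity $\e>0$:
\begin{equation}\label{viscous}
\tfrac12|P+\nabla u_\e|^2+V-\tfrac{\e}{2}\Delta u_\e=c(\e),\qquad u_\e(0)=0.
\end{equation}
The field $P+\nabla u_\e$ is a stationary solution of the Burgers equation with force $-\nabla V$. If $u^*_\e$ denotes the solution for $-P$, the probability $\mu_\e$ with density proportional to $e^{-(u_\e+u^*_\e)/\e}$ plays the role of a Gibbs measure at temperature $\e$.

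The \textit{selection problem}, which goes back to H. Jauslin, H. Kreiss and J. Moser \cite{JKM}, asks whether $u_\e$ converges when $\e\to0$. Convergence was proved by U. Bessi \cite{Bessi} and by N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado \cite{AIPS} when the Aubry set consists of finitely many hyperbolic orbits, one of which is dominant. The dominant orbit is the one that determines the derivative $c'(0)$; see also \cite[Appendix A]{MNT}. In general one has $c(\e)-c(0)=O(\e)$, see \cite{TZ}. Under additional technical hypotheses, Anantharaman \cite{An} showed that the accumulation points of $\mu_\e$ maximize, among Mather measures, the entropy minus half the sum of the positive Lyapunov exponents.

In the negative direction, Z. Liu, H. V. Tran and Y. Yu \cite{LTY} recently found a $C^3$ potential on the circle for which $u_\e$ diverges. For lattice systems, divergence at zero temperature was obtained in \cite{vER,CH,CRL} by adjusting the interaction separately at infinitely many scales. Analytic data do not allow such local adjustments, and in the class of XY models studied in \cite{CRL} analyticity does force convergence. To our knowledge, the selection problem has remained open for real-analytic Hamiltonians, and so has the existence of $c'(0)$.

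We settle both questions. Our identification of the limits parallels the method by which R. Bissacot, J. K. Mengue and E. P\'erez \cite{BMP}, extending \cite{BLT}, prove a Large Deviation Principle at zero temperature. One takes limits on the logarithmic scale along subsequences and observes that they are calibrated. Orbits of finite cost must accumulate on the ground state, and this identifies the limits with the Ma\~n\'e potential. In \cite{BMP} the ground state is unique. Here there are two, and we take limits along sequences of parameters for which a strict inequality discards one of them. Each outcome occurs densely in a compact subset of a two-parameter family, and Baire's theorem concludes.

The competition comes from a quasi-periodic linear cocycle, placed in the normal directions of a minimizing torus. Its average Lyapunov exponent is large at every frequency, but at rational frequencies it can have elliptic closed orbits. If the frequency is close enough to such a rational, the diffusion stays on the elliptic orbits and does not feel the exponent. If the distance to the rational is $\e^{1/3}$, it feels the average.

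We prove the following.

\begin{theorem}\label{main}
There exist a trigonometric polynomial $V$ on $\T^4$ and $P\in\R^4$ such that $c(0)=0$ and, as $\e\to0$:
\begin{enumerate}
\item Equation \eqref{cell} has a continuum of viscosity solutions vanishing at the origin, and every one of them is a uniform accumulation point of $u_\e$.
\item The set of accumulation points of $c(\e)/\e$ is $[-1,0]$.
\item There are exactly two ergodic Mather measures $m_0,m_1$. Both have zero entropy. The sum of the positive Lyapunov exponents is at least $4$ for $m_0$ and equals $2$ for $m_1$. The accumulation points of $\mu_\e$ are all the convex combinations of the projections of $m_0$ and $m_1$ to $\T^4$.
\item The family $(\mu_\e)$ satisfies no Large Deviation Principle with speed $1/\e$.
\end{enumerate}
\end{theorem}

Adding variables on which $V$ does not depend, we get divergence in every dimension $n\geq4$. By item 3, the variational principle of \cite{An} fails without additional hypotheses, even for trigonometric polynomials.

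The construction also applies to a classical question on small random perturbations. Let $\lambda(\e)$ be the principal Dirichlet eigenvalue of $-\frac{\e}{2}\Delta+X\cdot\nabla$ in a bounded domain. Y. Kifer \cite{Kifer1,Kifer2} proved that $\lambda(\e)$ converges under hyperbolicity assumptions on the flow of $X$, and expressed the limit as a topological pressure. In general there is no limit.

\begin{theorem}\label{dirichlet}
There is a real-analytic divergence-free vector field $X$ on $\T^2\times\R^2$ such that, in the domain $\Omega=\T^2\times\{|y|<1\}$,
$$\liminf_{\e\to0}\lambda(\e)=0\qquad\text{and}\qquad\limsup_{\e\to0}\lambda(\e)\geq1.$$
\end{theorem}

Section 2 recalls what we need about the cell problem and introduces our class of potentials. Section 3 gives a criterion for selection. In section 4 we construct the cocycle and prove Theorems \ref{main} and \ref{dirichlet}. Section 5 contains a real-analytic counterexample in dimension three and the cases that we leave open.

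\section{The cell problem and weak KAM theory}

We use three standard facts; see \cite{LPV,Tran} for the viscosity theory and \cite{Fathi} for the third one.

\medskip
\noindent(F1) The function $e^{-u_\e/\e}$ is the principal eigenfunction of
$$\tfrac{\e^2}{2}\Delta-\e P\cdot\nabla+V+\tfrac12|P|^2,$$
with simple eigenvalue $c(\e)$. Hence $u_\e$ and $c(\e)$ depend continuously on $(\e,P,V)$ for $\e>0$. Changing $P$ to $-P$ gives the adjoint operator, so it does not change $c(\e)$, and
\begin{equation}\label{stationary}
\int\Big(\tfrac{\e}{2}\Delta g-(P+\nabla u_\e)\cdot\nabla g\Big)\,d\mu_\e=0\qquad\text{for all }g\in C^2(\T^n).
\end{equation}

\noindent(F2) If $\e_k\to0$, $P_k\to P$ and $V_k\to V$ in $C^1$, the corresponding solutions of \eqref{viscous} are equi-Lipschitz, the constants converge to $c(0)$, and every uniform limit is a viscosity solution of \eqref{cell}.

\medskip
\noindent(F3) Let $L(z,\dot z)=\frac12|\dot z|^2-P\cdot\dot z-V(z)$. A viscosity solution $u$ of \eqref{cell} satisfies $u(\gamma(t))-u(\gamma(s))\leq\int_s^t(L(\gamma,\dot\gamma)+c(0))$ for every absolutely continuous curve $\gamma$ and $s<t$. Each point is the endpoint of a \textit{calibrated} curve $\gamma:(-\infty,0]\to\T^n$, that is, a curve along which equality always holds.

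\medskip
The \textit{Mather measures} are the probabilities which are invariant under the Euler--Lagrange flow and minimize the integral of $L$.

\medskip
\textbf{Assumption I:} The variable is $z=(x,y)\in\T^2\times\T^{n-2}$, and
$$P=(\omega,0),\quad \omega=(1,\alpha),\qquad V=-\tfrac12|b|^2-W,\qquad b=P+\nabla S,$$
with $S$ and $W$ smooth. The function $W$ is nonnegative and vanishes exactly on two distinct tori $T_i=\T^2\times\{y^i\}$, $i=0,1$. Both $S$ and $\nabla S$ vanish on these tori.
\medskip

Fix $z_i=(0,y^i)$. A \textit{tube} around $T_i$ is a set $\{|y-y^i|\leq r\}$, with $r>0$ small. The function $v_\e=u_\e-S$ solves $\HH_\e[v_\e]=c(\e)$, where
$$\HH_\e[\varphi]:=b\cdot\nabla\varphi+\tfrac12|\nabla\varphi|^2-W-\tfrac{\e}{2}\Delta(S+\varphi).$$
Consequently, for $\varphi$ of class $C^2$,
\begin{equation}\label{maxprinciple}
c(\e)\leq\HH_\e[\varphi](z)\quad\text{whenever $v_\e-\varphi$ has a local minimum at $z$.}
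\end{equation}

Under Assumption I we have $L=\frac12|\dot z-b|^2+W+\nabla S\cdot\dot z$. We call $\int(\frac12|\dot\gamma-b|^2+W)$ the \textit{cost} of a curve $\gamma$. Taking $\varphi=0$ in \eqref{maxprinciple} gives $c(0)\leq0$. The orbits of $b$ in $T_i$ have zero cost, so $c(0)=0$ by (F3). The Mather measures are the $b$-invariant probabilities on $T_0\cup T_1$, lifted to the graph of $b$. The \textit{Ma\~n\'e potential} $D(z,z')$ is the infimum of the costs of the curves from $z$ to $z'$, of any duration. It is nonnegative and Lipschitz, and satisfies the triangle inequality.

The \textit{reversed data} $(-P,-S,W)$ define the same $V$. They correspond to the field $-b$, the solution $v^*_\e=u^*_\e+S$ and the Ma\~n\'e potential $D(z',z)$. The results of the next section apply to them without change.

\section{Selection and the vanishing viscosity limit}

Assumption I is in force throughout this section, and $\{i,j\}=\{0,1\}$. We first recall the weak KAM representation of the solutions. The argument is the one used for calibrated sub-actions in \cite{BLT,BMP}.

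\begin{lemma}\label{representation}
Each of $D(z_i,\cdot)$ and $D(\cdot,z_i)$ vanishes exactly on $T_i$. Every viscosity solution of $\HH_0[v]=0$ is constant on each $T_i$ and satisfies
\begin{equation}\label{rep}
v=\min\{v(z_0)+D(z_0,\cdot),\ v(z_1)+D(z_1,\cdot)\}.
\end{equation}
If $v(z_j)-v(z_i)\geq D(z_i,z_j)$, then $v=v(z_i)+D(z_i,\cdot)$.
\end{lemma}

\begin{proof}
Two points of $T_i$ can be joined inside $T_i$, in any large time $t$, with constant velocity $P+O(1/t)$. The cost is $O(1/t)$, so $D=0$ on $T_i\times T_i$. On a compact set disjoint from the tori, the integrand of the cost is at least a positive multiple of $|\dot\gamma|$. This proves the first assertion.

By (F3), $v(z')-v(z)\leq D(z,z')$. Thus $v$ is constant on $T_i$ and is at most the right side of \eqref{rep}. A calibrated curve ending at $z$ has total cost at most $\max v-\min v$. Then $W$ is integrable along it, and it accumulates, as time goes to $-\infty$, on one of the tori, say $T_l$. Passing to the limit in the calibration identity we get $v(z)\geq v(z_l)+D(z_l,z)$. This proves \eqref{rep}, and the last assertion follows from the triangle inequality.
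\end{proof}

Lower bounds for $c(\e)$ come from the next inequality, a form of the variational principle of C. Holland \cite{Holland}.

\begin{lemma}\label{lower}
Let $f$ be a smooth function with $\int f^2=1$, and let $Y$ be a smooth vector field, defined near the support of $f$, with $\operatorname{div}(f^2Y)=0$. Then
$$c(\e)\geq-\int\Big(\tfrac12|Y-b|^2+W\Big)f^2-\frac{\e^2}{2}\int|\nabla f|^2 .$$
\end{lemma}

\begin{proof}
Put $w=P+\nabla u_\e$. Multiplying \eqref{viscous} by $f^2$ and integrating by parts,
$$c(\e)=\int\Big(\tfrac12|fw|^2+\e fw\cdot\nabla f+Vf^2\Big).$$
We insert $\frac12|fw|^2\geq fw\cdot(fY-\e\nabla f)-\frac12|fY-\e\nabla f|^2$. The cross term $\int fY\cdot\nabla f$ is zero, as one sees by letting $t\downarrow0$ in $\int f^2Y\cdot\nabla\log(f^2+t)=0$. Also $\int f^2Y\cdot w=\int f^2Y\cdot b$, because $w-b$ is a gradient. The claim follows from $V=-\frac12|b|^2-W$.
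\end{proof}

The main result of this section says that a torus which carries a strict viscous subsolution is discarded. The comparison with a test function is in the spirit of \cite{AIPS}. We need to let the data vary with $\e$.

\begin{proposition}\label{selection}
Let $(P_k,S_k,W)$ satisfy Assumption I, with $P_k\to P$ and $S_k\to S$ in $C^2$, and let $\e_k\to0$. Denote by $\HH_k$, $v_k$, $c_k$ the corresponding operators, solutions and constants. Suppose that on a tube $U$ around $T_j$ there are smooth functions $\varphi_k\to\varphi$ in $C^2$, with $\varphi=0$ on $T_j$, such that for some $\eta>0$
\begin{equation}\label{strict}
\HH_k[\varphi_k]<c_k-\eta W\quad\text{on $U$, for all large $k$.}
\end{equation}
Then $v_k-v_k(z_i)\to D(z_i,\cdot)$ uniformly.
\end{proposition}

\begin{proof}
By (F2) we may assume that $v_k$ converges uniformly to a viscosity solution $v$ of $\HH_0[v]=0$. By Lemma \ref{representation} it is enough to exclude $v(z_j)<v(z_i)+D(z_i,z_j)$. Suppose that this inequality holds. Then \eqref{rep} gives $v=v(z_j)+D(z_j,\cdot)$ near $T_j$.

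From \eqref{strict} we get $\HH_0[\varphi]\leq-\eta W$ on $U$. Along a curve contained in $U$,
$$\frac{d}{dt}\varphi(\gamma)\leq b\cdot\nabla\varphi+\tfrac12|\nabla\varphi|^2+\tfrac12|\dot\gamma-b|^2\leq\tfrac12|\dot\gamma-b|^2+W.$$
The curves which start at $z_j$ and leave $U$ have cost bounded away from zero. Therefore $D(z_j,\cdot)\geq\varphi$ near $T_j$. So there is a tube $U'\subset U$ on which $v-\varphi\geq v(z_j)$, with equality on $T_j$.

Take a strictly smaller tube $U''$. By \eqref{maxprinciple} and \eqref{strict}, the minimum of $v_k-\varphi_k$ over $U''$ is attained on $\partial U''$. In the limit, $v-\varphi=v(z_j)$ at some $z\in\partial U''$. This point is a local minimum of $v-\varphi$. Since $v$ is a viscosity supersolution, $\HH_0[\varphi](z)\geq0$. This is impossible, because $W(z)>0$.
\end{proof}

\section{Nonconvergence}

From now until the end of this section $n=4$, and the parameter is $\xi=(\alpha,a)\in[0,1]^2$.

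Let $A_a(x)$, $x\in\T^2$, be a family of real trace-free $2\times2$ matrices, smooth in $x$ and continuous in $a$. Denote by $\Psi_t(x)\in SL(2,\R)$ the fundamental solution of $\dot y=A_a(x+t\omega)y$. For a vector $\mathbf e\neq0$, let $\Theta_t(x,\mathbf e)$ be the increment of the argument of $\Psi_s(x)\mathbf e$ for $0\leq s\leq t$. The averaged exponent and rotation number are
\begin{align*}
\bar\chi(\xi)&=\lim_{k\to\infty}\frac{1}{2\pi k}\int_0^{2\pi}\log\|\Psi_{2\pi k}(0,x_2)\|\,\frac{dx_2}{2\pi},\\
\varrho(\xi)&=\lim_{k\to\infty}\frac{\varrho_k(\xi)}{k},\qquad \varrho_k(\xi)=\int_0^{2\pi}\Theta_{2\pi k}((0,x_2),\mathbf e)\,\frac{dx_2}{2\pi}.
\end{align*}
Changing $\mathbf e$ changes $\Theta_t$ by less than $\pi$. Hence $|\varrho_{k+l}-\varrho_k-\varrho_l|\leq\pi$ and $|\varrho-\varrho_k/k|\leq\pi/k$. In particular $\varrho$ is continuous.

We need symmetric matrices, since they will be Hessians. The lower bound in the next lemma uses the complexification method of M. Herman \cite{Herman} and of E. Sorets and T. Spencer \cite{SS}.

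\begin{lemma}\label{cocycle}
There is a continuous family $A_a$ of symmetric trace-free matrices, whose entries are trigonometric polynomials of bounded degree, such that $\bar\chi(\xi)\geq2$ for every $\xi$ and $\varrho(\alpha,0)\neq\varrho(\alpha,1)$ for every $\alpha$.
\end{lemma}

\begin{proof}
Let $\Sigma(s)=\left(\begin{smallmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{smallmatrix}\right)$, and let $\Rot(\sigma)$ be the rotation of angle $\sigma$. By polar decomposition,
$$\Rot(\sigma(a))=e^{a\Sigma(0)}e^{a\Sigma(\pi/2)}e^{E(a)},$$
where $E(a)$ is symmetric and trace-free, $E$ and $\sigma$ are continuous, and $\sigma(0)=0$. For $a=1$ the first two factors do not commute, so their product is not symmetric and $\sigma(1)\neq0$. Fix an integer $N$ with $N|\sigma(1)|>3\pi$, and put
$$B_a(s)=\Rot(N\sigma(a))\,e^{9\Sigma(0)}e^{9\Sigma(s)}=e^{E_J}\cdots e^{E_2}e^{E_1}.$$
Here $E_1=9\Sigma(s)$, and $E_2,\dots,E_J$ are symmetric, trace-free, continuous in $a$ and independent of $s$. Fix $0<t_1<\dots<t_J<2\pi$. With $F_m$ the Fej\'er kernel of order $m$ and integral one, define
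$$A_a(x)=9F_m(x_1-t_1)\Sigma(x_2)+\sum_{l=2}^JF_m(x_1-t_l)E_l .$$
As $m\to\infty$,
\begin{equation}\label{kicks}
\Psi_{2\pi}(0,x_2)\longrightarrow B_a(x_2+\alpha t_1),
\end{equation}
uniformly in $\xi$ and in $x_2$ in any complex strip $|\operatorname{Im}x_2|\leq \text{const}$. Indeed, truncate the kernels to slowly shrinking intervals around the $t_l$, normalize them, and freeze the argument of $\Sigma$ at time $t_1$. The new equation has exactly the right side of \eqref{kicks} as its time-$2\pi$ map. The coefficients are bounded in $L^1(0,2\pi)$ and were changed by $o(1)$ in this norm, so Gronwall's inequality gives \eqref{kicks}.

For large $m$ and real $x_2$, the images of $\mathbf e$ under the two sides of \eqref{kicks} make an angle smaller than $\pi/2$. By continuity in $a$, we get $|\varrho_1(\alpha,1)-\varrho_1(\alpha,0)|\geq N|\sigma(1)|-\pi>2\pi$. Hence $\varrho(\alpha,1)\neq\varrho(\alpha,0)$.

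We turn to the exponent. Let $w=(1,\mathrm i)^{\top}$. We have $e^{9\Sigma(s)}=(\cosh9)I+(\sinh9)\Sigma(s)$, and $e^{\mathrm is}\Sigma(s)\to\frac12ww^\top$ as $\operatorname{Im}s\to+\infty$. Thus, uniformly in $a$ and $\operatorname{Re}s$,
$$e^{\mathrm is}B_a(s)\longrightarrow M_a=\tfrac12(\sinh9)\Rot(N\sigma(a))\,e^{9\Sigma(0)}ww^\top .$$
Since $w^\top\Rot(\sigma)=e^{\mathrm i\sigma}w^\top$ and $w^\top e^{9\Sigma(0)}w=2\sinh9$, the matrix $M_a$ has one zero eigenvalue and one of modulus $\tau=\sinh^29$. Matrices near $M_a$ preserve a narrow cone around the second eigendirection. So there is $\eta>0$, uniform in $a$, such that products of matrices within $\eta$ of $M_a$ have exponential growth rate between $\log\tau-1$ and $\log\tau+1$.

Let $\Lambda(h)$ be the averaged Lyapunov exponent of the cocycle $e^{\mathrm i(x_2+\alpha t_1)}\Psi_{2\pi}(0,x_2)$ over the translation by $2\pi\alpha$ of the circle $\operatorname{Im}x_2=h$. It is a limit of means of subharmonic functions, hence convex in $h$. Choose first $h$ and then $m$ so large that this cocycle is within $\eta$ of $M_a$ on the circles of heights $h$ and $2h$, for every $\xi$. Then
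\[2\pi\bar\chi(\xi)=\Lambda(0)\geq2\Lambda(h)-\Lambda(2h)\geq\log\tau-3>4\pi.\qedhere\]
\end{proof}

We fix this family. When $\alpha=p/q$ in lowest terms, with $q>0$, we write $\theta(x)=qx_2-px_1\in\T$. The level sets of $\theta$ are the closed orbits of $\dot x=\omega$, of period $2\pi q$. Such an orbit is \textit{elliptic} if $|\tr\Psi_{2\pi q}(x)|<2$ on it.

Let $Z_0$ be the set of $(\alpha,a)\in(0,1)^2$ such that $\varrho(\alpha,\cdot)$ is nonconstant on every neighborhood of $a$, and let $Z$ be its closure. It is nonempty by Lemma \ref{cocycle}. Let $\mathcal R$ be the set of points of $Z_0$ with $\alpha$ rational and with an elliptic orbit.

\begin{lemma}\label{parameters}
The set $\mathcal R$ is dense in $Z$. Every $(\alpha,a)\in Z_0$ is a limit of points $(\alpha_k,a_k)\in Z_0$ with $\alpha_k>\alpha$.
\end{lemma}

\begin{proof}
Let $(\alpha,a)\in Z_0$ and let $J\subset(0,1)$ be an open interval containing $a$. For every $\alpha'$ close to $\alpha$, the continuous function $\varrho(\alpha',\cdot)$ is nonconstant on $J$. It takes uncountably many values there, and only countably many on intervals of constancy. So there is $a'\in J$ with $(\alpha',a')\in Z_0$ and $\varrho(\alpha',a')\notin\pi\Q$. This proves the second assertion.

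Now take $\alpha'=p/q$, and suppose that no orbit is elliptic. Each $\Psi_{2\pi q}(x)$ then has a real eigenvector, so $\lim_k\Theta_{2\pi qk}(x,\mathbf e)/k\in\pi\Z$. This limit is uniform, hence continuous in $x$, hence constant. It follows that $q\varrho(\alpha',a')\in\pi\Z$, a contradiction.
\end{proof}

We can now define the potential. Write $\sin y=(\sin y_1,\sin y_2)$, and put
\begin{align*}
S&=\tfrac14(1+\cos y_1)\,\langle A_a(x)\sin y,\sin y\rangle,\\
W&=\tfrac14(2-\cos y_1-\cos y_2)^2\,(2+\cos y_1-\cos y_2).
\end{align*}
Then $V=-\frac12|P+\nabla S|^2-W$ is a trigonometric polynomial, and Assumption I holds with $y^0=(0,0)$ and $y^1=(\pi,0)$. With $y'=y-y^1$, we have
\begin{align}
S&=\tfrac12\langle A_a(x)y,y\rangle+O(|y|^4),& W&=\tfrac18|y|^4+O(|y|^6)&&\text{near }T_0,\label{nearT0}\\
S&=O(|y'|^4),& W&=\tfrac12|y'|^2+O(|y'|^4)&&\text{near }T_1.\label{nearT1}
\end{align}
These expansions are uniform in $\xi$ and can be differentiated. Since $\tr A_a=0$, we have $\Delta S=O(|y|^2)$ near $T_0$.

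The vector field for Theorem \ref{dirichlet} is
$$X(x,y)=(\omega,A_a(x)y),$$
which is divergence-free. Near $T_0$, the $x$-component of $b-X$ is $O(|y|^2)$ and the $y$-component is $O(|y|^3)$.

Let $\xi_k\to\xi$ and $\e_k\to0$. An index $k$ will refer to the data $(\xi_k,\e_k)$, while $D$ refers to $\xi$. We say that this sequence \textit{selects $T_i$} if, uniformly,
$$v_k-v_k(z_i)\to D(z_i,\cdot)\qquad\text{and}\qquad v^*_k-v^*_k(z_i)\to D(\cdot,z_i).$$
No sequence selects both tori, because $D(z_0,z_1)+D(z_1,z_0)>0$.

\begin{lemma}\label{reference}
Uniformly in $\xi$, for small $\e$,
\begin{equation}\label{bounds}
-\e-C\e^2\leq c(\e)\leq C\e^2.
\end{equation}
If $\liminf c_k/\e_k>-1$, then the sequence selects $T_0$.
\end{lemma}

\begin{proof}
We have $|\Delta S|\leq C\sqrt W$ on $\T^4$, so \eqref{maxprinciple} with $\varphi=0$ gives the upper bound. For the lower bound, apply Lemma \ref{lower} with $Y=P$ and with $f$ a multiple of $e^{-|y'|^2/2\e}$, cut off by a fixed function of $y'$. By \eqref{nearT1}, both $\int Wf^2$ and $\frac{\e^2}{2}\int|\nabla f|^2$ equal $\e/2+O(\e^2)$, while $\int|Y-b|^2f^2=O(\e^3)$.

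Choose $s\in(0,1)$ with $c_k>-s\e_k$ for large $k$, and let $\varphi=\frac s2|y'|^2$. For the direct and the reversed data,
$$\HH_k[\varphi]=-s\e_k-\tfrac12(1-s^2)|y'|^2+O(|y'|^4+\e_k|y'|^2).$$
So \eqref{strict} holds on a tube around $T_1$, and Proposition \ref{selection} applies.
\end{proof}

\begin{proposition}\label{elliptic}
Let $\xi\in\mathcal R$. Then $c(\e)/\e\to0$ and $\lambda(\e)\to0$, and every sequence $(\xi,\e_k)$ with $\e_k\to0$ selects $T_0$.
\end{proposition}

\begin{proof}
The orbits are elliptic for $\theta$ in some open interval. Over this interval the quadratic form $N_x(y)=\pm\det(y,\Psi_{2\pi q}(x)y)$ is positive definite, for a suitable sign. It is a first integral of $X$, because $\Psi_t(x)$ has determinant one and conjugates the monodromy at $x$ to the monodromy at $x+t\omega$. Take a nonzero smooth $\beta$ with compact support in the interval, and $g\in C_c^\infty(\R)$ with $g(0)=1$. For small $r$, let $f_r$ be the multiple of $\beta(\theta(x))\,g(N_x(y)/r^2)$ with $\int f_r^2=1$.

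Then $\operatorname{div}(f_r^2X)=0$, the support of $f_r$ lies in $\{|y|\leq Cr\}$, and $\int|\nabla f_r|^2\leq Cr^{-2}$. Lemma \ref{lower} gives $c(\e)\geq-C(r^4+\e^2r^{-2})$. With $r=\e^{1/3}$ we obtain $c(\e)\geq-C\e^{4/3}$. The assertions on $c$ and on selection now follow from Lemma \ref{reference}.

For $\lambda$ we use the first integral as in \cite{BHN}. Fix a small $r$, let $\psi>0$ be the Dirichlet eigenfunction, and multiply its equation by $f_r^2/\psi$. The drift term integrates to zero, so
\[0<\lambda(\e)=\frac{\e}{2}\int\big(2f_r\nabla f_r\cdot\nabla\log\psi-f_r^2|\nabla\log\psi|^2\big)\leq\frac{\e}{2}\int|\nabla f_r|^2.\qedhere\]
\end{proof}

Next we move slightly away from a rational frequency. In the following two statements $\xi=(p/q,a)$ is fixed, and
\begin{equation}\label{regime}
\xi_k=(p/q+\delta_k,\,a_k)\to\xi,\qquad\delta_k>0,\qquad\e_k=\delta_k^3 .
\end{equation}
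No rate is assumed for $a_k\to a$. Constants may depend on $\xi$, but not on $k$. Put
$$\KK_k[\varphi]=X_k\cdot\nabla\varphi+\tfrac12|\nabla\varphi|^2-\tfrac{\e_k}{2}\Delta\varphi .$$

\begin{lemma}\label{averaging}
There are $\kappa>1$, $\eta>0$, a smooth function $\beta:\T^2\to[0,1]$, and smooth functions $\varphi_k\to\varphi$ in $C^2(\overline\Omega)$ with $\varphi(x,0)=0$, such that on $\overline\Omega$, for large $k$,
\begin{gather}
\KK_k[\varphi_k]\leq-\kappa\e_k-\eta\beta^4|y|^2+C\delta_k^4,\label{Kbound}\\
|\nabla_x\varphi_k|\leq C(\beta^3|y|^2+\delta_k^2),\qquad|\nabla_y\varphi_k|\leq C\beta^4|y|.\label{gradbound}
\end{gather}
The same is true with $-X_k$ in place of $X_k$.
\end{lemma}

\begin{proof}
Write $A$, $\omega$, $X$ for the objects at $\xi$. Let $\chi(x)\geq0$ be the Lyapunov exponent of the closed orbit through $x$. It is a continuous function of $\theta(x)$, and its mean over $\T^2$ is $\bar\chi(\xi)\geq2$.

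\textit{A quadratic subsolution.} For a field $R(x)$ of symmetric matrices, put
$$\mathcal Q(R)=\omega\cdot\nabla R+AR+RA+R^2.$$
Where $\chi(x)>0$, the adjoint equation $\dot\ell=-A(x+t\omega)\ell$ has real Floquet solutions $\ell_\pm$ with exponents $\pm\chi(x)$. Define
$$R_+(x)=\frac{\ell_+(0)\ell_+(0)^\top}{\int_{-\infty}^0|\ell_+|^2},\qquad R_-(x)=-\frac{\ell_-(0)\ell_-(0)^\top}{\int_0^\infty|\ell_-|^2}.$$
These matrices represent the two Green bundles. They do not depend on the normalization of $\ell_\pm$, and they are smooth on $\{\chi>0\}$. Differentiating along an orbit gives $\mathcal Q(R_\pm)=0$. Their traces at $x+t\omega$ are the logarithmic derivatives of $\int_{-\infty}^t|\ell_+|^2$ and $\int_t^\infty|\ell_-|^2$, so $\tr R_\pm$ has orbit average $\pm2\chi$. Moreover, $R_+-R_-$ is positive definite. Therefore $R=\frac78R_++\frac18R_-$ satisfies
$$\mathcal Q(R)=-\tfrac{7}{64}(R_+-R_-)^2<0,$$
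and $\frac12\tr R$ has orbit average $\frac34\chi$.

Choose a smooth function $\beta$ of $\theta(x)$, with values in $[0,1]$ and compact support in $\{\chi>0\}$, such that
$$h=\tfrac12\beta^4\tr R\quad\text{has mean $\kappa>1$ over $\T^2$.}$$
This is possible because $\frac34\bar\chi\geq\frac32$. Let $Q=\frac12\langle Ry,y\rangle$. Over the support of $\beta$, for some $\eta_0>0$,
\begin{equation}\label{Qstrict}
X\cdot\nabla Q+\tfrac12|\nabla_yQ|^2=\tfrac12\langle\mathcal Q(R)y,y\rangle\leq-\eta_0|y|^2 .
\end{equation}

\textit{Control of the $x$-derivatives.} For $\nu,r\in(0,1)$ put $m(y)=(1+|y|^2/r^2)^{-\nu}$ and $\varphi=\beta^4mQ$. On $\overline\Omega$ we have
$$m\leq1,\qquad|y||\nabla m|\leq2\nu m,\qquad m|y|^2\leq r^{2\nu},\qquad|\nabla_x\varphi|\leq C\beta^3m|y|^2 .$$
Since $X\cdot\nabla\beta=0$, inequality \eqref{Qstrict} yields
$$X\cdot\nabla\varphi+\tfrac12|\nabla_y\varphi|^2+|\nabla_x\varphi|^2\leq(-\eta_0+C\nu+Cr^{2\nu})\,\beta^4m|y|^2,$$
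with $C$ independent of $\nu$ and $r$. Fix first $\nu$ and then $r$ so that the factor in parentheses is negative. Now $m$ is bounded below, and for some $\eta>0$
\begin{equation}\label{phistrict}
X\cdot\nabla\varphi+\tfrac12|\nabla_y\varphi|^2+|\nabla_x\varphi|^2\leq-4\eta\beta^4|y|^2 .
\end{equation}
We also have
\begin{equation}\label{errors}
\tfrac12\Delta\varphi=h+O(\beta^2|y|^2),\qquad|(X_k-X)\cdot\nabla\varphi|\leq\big(C\delta_k\beta^3+o(1)\beta^4\big)|y|^2 .
\end{equation}

\textit{Averaging.} The vectors $l\in\Z^2$ with $l\cdot\omega=0$ are the multiples of $(-p,q)$, and all others satisfy $|l\cdot\omega|\geq1/q$. By Fourier series there are smooth periodic functions $g$ and $\zeta$ with
$$h-\kappa=\omega\cdot\nabla g+\zeta'(\theta).$$
Set
$$G_k=g+\frac{\zeta(\theta)}{q\delta_k},\qquad\varphi_k=\varphi+\e_kG_k .$$
Then $\|\e_kG_k\|_{C^2}\leq C\delta_k^2$, which gives the convergence and \eqref{gradbound}. Since $\omega_k\cdot\nabla\theta=q\delta_k$, we have $\omega_k\cdot\nabla G_k=h-\kappa+O(\delta_k)$. Also $\frac12|\nabla_x\varphi_k|^2\leq|\nabla_x\varphi|^2+C\delta_k^4$. We combine these estimates with \eqref{phistrict} and \eqref{errors}. The two terms containing $h$ cancel, and
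$$\KK_k[\varphi_k]\leq\big(-4\eta\beta^4+o(1)\beta^4+C\delta_k\beta^3+C\delta_k^3\beta^2\big)|y|^2-\kappa\e_k+C\delta_k^4 .$$
By Young's inequality, each of $C\delta_k\beta^3$ and $C\delta_k^3\beta^2$ is at most $\eta\beta^4+C'\delta_k^4$. This proves \eqref{Kbound}.

For $-X_k$, repeat the proof with $R=-\frac18R_+-\frac78R_-$ and with the opposite sign in front of $G_k$.
\end{proof}

\begin{proposition}\label{detuned}
The sequence \eqref{regime} selects $T_1$. Along it, $c_k/\e_k\to-1$, and $\lambda_k>1$ for large $k$.
\end{proposition}

\begin{proof}
By \eqref{Kbound}, the positive function $\psi_k=e^{-\varphi_k/\e_k}$ satisfies
$$\big(-\tfrac{\e_k}{2}\Delta+X_k\cdot\nabla\big)\psi_k=-\e_k^{-1}\KK_k[\varphi_k]\,\psi_k\geq(\kappa-C\delta_k)\psi_k\quad\text{on }\overline\Omega .$$
The quotient of the Dirichlet eigenfunction by $\psi_k$ has an interior maximum. Comparing the two functions at this point gives $\lambda_k\geq\kappa-C\delta_k$, which exceeds $1$ for large $k$.

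Near $T_0$ we have
$$\HH_k[\varphi_k]=\KK_k[\varphi_k]-W+(b_k-X_k)\cdot\nabla\varphi_k-\tfrac{\e_k}{2}\Delta S_k .$$
By \eqref{nearT0}, \eqref{gradbound} and Young's inequality, the sum of the last two terms is at most
$$C\beta^3|y|^4+C\delta_k^2|y|^2\leq\tfrac12W+C'\beta^4|y|^4+C'\delta_k^4 .$$
On a small tube, independent of $k$, the term $C'\beta^4|y|^4$ is absorbed by $-\eta\beta^4|y|^2$. On this tube, for large $k$,
$$\HH_k[\varphi_k]\leq-(\kappa-C\delta_k)\e_k-\tfrac12W<c_k-\tfrac12W,$$
where we used \eqref{bounds} and $\kappa>1$. The same estimate holds for the reversed data. By Proposition \ref{selection} the sequence selects $T_1$. No subsequence selects $T_0$, so Lemma \ref{reference} gives $c_k/\e_k\to-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dirichlet}]
For $\{i,j\}=\{0,1\}$ and an integer $l\geq1$, let $\mathcal U^i_l$ be the set of $\xi\in Z$ for which some $\e<1/l$ satisfies
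\begin{equation}\label{baire}
v_\e(z_j)-v_\e(z_i)>D(z_i,z_j)-\tfrac1l,\qquad v^*_\e(z_j)-v^*_\e(z_i)>D(z_j,z_i)-\tfrac1l,
\end{equation}
together with
\begin{align*}
c(\e)/\e&>-1/l,&\lambda(\e)&<1/l,&&\text{if }i=0,\\
c(\e)/\e&<-1+1/l,&\lambda(\e)&>1,&&\text{if }i=1.
\end{align*}
The Ma\~n\'e potential is an infimum of continuous functions of $\xi$, so it is upper semicontinuous in $\xi$. The other quantities are continuous in $\xi$ for fixed $\e$. Thus $\mathcal U^i_l$ is open in $Z$.

By Proposition \ref{elliptic}, $\mathcal U^0_l$ contains $\mathcal R$. By Lemma \ref{parameters}, every point of $\mathcal R$ is the limit of a sequence in $Z$ of the form \eqref{regime}. By Proposition \ref{detuned} and the upper semicontinuity of $D$, this sequence eventually lies in $\mathcal U^1_l$. So all the sets $\mathcal U^i_l$ are dense in $Z$. Lemma \ref{parameters} also shows that each slice $\{\alpha=\text{const}\}$ is nowhere dense in $Z$. By Baire's theorem we can fix $\xi\in\bigcap_{i,l}\mathcal U^i_l$ with $\alpha$ irrational.

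Theorem \ref{dirichlet} follows at once. Item 2 of Theorem \ref{main} follows from \eqref{bounds} and the continuity of $c$.

By \eqref{baire}, (F2) and Lemma \ref{representation}, for each $i$ there is a sequence $\e^i_l\to0$ such that $(\xi,\e^i_l)$ selects $T_i$. The continuous function $\e\mapsto v_\e(z_1)-v_\e(z_0)$ therefore accumulates at both endpoints of the nondegenerate interval $[-D(z_1,z_0),D(z_0,z_1)]$, and hence at all its points. For any viscosity solution $v$, the number $v(z_1)-v(z_0)$ belongs to this interval, and by \eqref{rep} it determines $v$ up to a constant. Together with (F2), this proves item 1.

Along $\e^i_l$, the function $u_\e+u^*_\e=v_\e+v^*_\e$ converges uniformly, up to constants, to
$$I_i=D(z_i,\cdot)+D(\cdot,z_i).$$
This function is continuous and nonnegative, and its zero set is $T_i$. By Laplace's method, $\mu_{\e^i_l}$ satisfies a Large Deviation Principle with rate function $I_i$. Since $I_0\neq I_1$, item 4 follows.

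As $\alpha$ is irrational, the ergodic Mather measures are the lifts $m_i$ of the normalized Lebesgue measures of $T_i$. They have zero entropy. Taking $g=v_\e$ in \eqref{stationary} and using the equation, we find
$$\int\Big(\tfrac12|\nabla v_\e|^2+W\Big)d\mu_\e=-c(\e)-\frac{\e}{2}\int\Delta S\,d\mu_\e\longrightarrow0 .$$
By \eqref{stationary} again, every accumulation point of $\mu_\e$ is $b$-invariant and supported on $T_0\cup T_1$. So it lies in the segment joining the projections of $m_0$ and $m_1$. The two endpoints are reached along $\e^0_l$ and $\e^1_l$. The set of accumulation points is connected, so it is the whole segment.

It remains to compute the exponents. After translating the momentum by $\nabla S$, the Hamiltonian is $b\cdot\mathsf p+\frac12|\mathsf p|^2-W$, and the $m_i$ live on $\{\mathsf p=0\}$. In the linearized flow the variables $(x,\mathsf p_x)$ decouple and have zero exponents. The normal equations are
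$$\dot y=A_ay+\mathsf p_y,\quad\dot{\mathsf p}_y=-A_a\mathsf p_y\ \ \text{ on }T_0,\qquad\dot y'=\mathsf p_y,\quad\dot{\mathsf p}_y=y'\ \ \text{ on }T_1.$$
The sums of the positive exponents are $2\bar\chi\geq4$ and $2$, respectively. This proves item 3.
\end{proof}

\section{Below dimension four and concluding remarks}

In dimension three the normal cocycle is scalar, and there are no elliptic orbits. Divergence of $u_\e$ can still be obtained, using infinitely many Fourier modes.

\begin{theorem}\label{three}
There exist a real-analytic potential $V$ on $\T^3$ and $P\in\R^3$ for which item 1 of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
For $i=0,1$, let $\Gamma_i$ be the set of primitive vectors $l\in\Z^2$ with $l_2>0$ and $l_2\equiv i\pmod2$. Put
$$w_i(x)=1+\sum_{l\in\Gamma_i}e^{-|l|^2}\cos(l\cdot x).$$
These functions are analytic, and they are positive because $\sum_{l_2>0}e^{-|l|^2}<1$. Assumption I holds, with $y^0=0$ and $y^1=\pi$, for
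$$S=\tfrac14\sin^2y\,\big[(1+\cos y)w_0+(1-\cos y)w_1\big],\qquad W=\sin^4y.$$
In a coordinate $y$ centered at $y^i$ we have $S=\frac12w_iy^2+O(y^4)$.

Let $\alpha=p/q$ with $(-p,q)\in\Gamma_i$, and let $j=1-i$. The orbit average of $w_i$ is $1+e^{-p^2-q^2}\cos\theta$, while $w_j=1+\omega\cdot\nabla g$ for a smooth function $g(x)$. Near $T_j$,
\begin{equation}\label{threeupper}
\HH_\e[\tfrac{\e}{2}g]=-\tfrac{\e}{2}-W+O(\e y^2+\e^2)\leq-\tfrac{\e}{2}-\tfrac12W+C\e^2 .
\end{equation}

To bound $c(\e)$ from below, we work near $T_i$. The smooth positive function
$$s(x)=\int_0^\infty\exp\Big(-2\int_0^tw_i(x+t'\omega)\,dt'\Big)dt$$
solves $\omega\cdot\nabla s=2w_is-1$. Take a smooth function $\beta$ of $\theta(x)$, supported in $\{\cos\theta<0\}$, with $\int\beta^2dx=1$, and $F\in C_c^\infty(\R)$ with $\int F^2=1$. Put
$$f=\beta\,(\e s)^{-1/4}F\Big(\frac{y}{\sqrt{\e s}}\Big),\qquad Y=\Big(\omega,\ \big(w_i-\tfrac{1}{2s}\big)y\Big).$$
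In the coordinates $x$ and $t=y/\sqrt{\e s}$, the field $Y$ is $(\omega,0)$ and $f^2dx\,dy=\beta^2F(t)^2dx\,dt$. Hence $\operatorname{div}(f^2Y)=0$, and Lemma \ref{lower} gives
$$c(\e)\geq-\e\int\frac{\beta^2}{s}\,dx\int\Big(\frac{t^2F^2}{8}+\frac{F'^2}{2}\Big)dt-C\e^2 .$$
Since $1/s=2w_i-\omega\cdot\nabla\log s$, the first integral equals $2\int\beta^2w_i\,dx<2$. The infimum of the second one over $F$ is $1/4$, the ground state energy of a harmonic oscillator. So $c(\e)\geq-\kappa\e$ for some $\kappa<1/2$ and all small $\e$. By \eqref{threeupper} and Proposition \ref{selection}, $v_\e-v_\e(z_i)\to D(z_i,\cdot)$.

The rationals with even denominator and those with odd denominator are both dense. Therefore, for each $i$ and each integer $l\geq1$, the set of $\alpha\in\R$ for which the first inequality in \eqref{baire} holds for some $\e<1/l$ is open and dense. For $\alpha$ in the intersection of these sets, we conclude as in the proof of item 1 of Theorem \ref{main}.
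\end{proof}

Our parameters come from Baire's theorem and are not explicit. The method needs a two-dimensional torus with nonzero rotation and at least one normal direction. It does not decide whether $u_\e$ converges for every real-analytic potential when $P=0$, or when $n\leq2$. In dimension three it also leaves open the case of trigonometric polynomials and the existence of $c'(0)$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{An} N. Anantharaman, On the zero-temperature or vanishing viscosity limit for certain Markov processes arising from Lagrangian dynamics, \emph{Journal of the European Mathematical Society} \textbf{6} (2004), 207-276.

\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado, Physical solutions of the Hamilton-Jacobi equation, \emph{Discrete and Continuous Dynamical Systems, Series B} \textbf{5} (2005), 513-528.

\bibitem{BLT} A. Baraviera, A. O. Lopes and P. Thieullen, A large deviation principle for the equilibrium states of H\"older potentials: the zero temperature case, \emph{Stochastics and Dynamics} \textbf{6} (2006), 77-96.

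\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, \emph{Communications in Mathematical Physics} \textbf{253} (2005), 451-480.

\bibitem{Bessi} U. Bessi, Aubry-Mather theory and Hamilton-Jacobi equations, \emph{Communications in Mathematical Physics} \textbf{235} (2003), 495-511.

\bibitem{BMP} R. Bissacot, J. K. Mengue and E. P\'erez, A Large Deviation Principle for Gibbs states on countable Markov shifts at zero temperature, arXiv preprint (2016).

\bibitem{CH} J.-R. Chazottes and M. Hochman, On the zero-temperature limit of Gibbs states, \emph{Communications in Mathematical Physics} \textbf{297} (2010), 265-281.

\bibitem{CRL} D. Coronel and J. Rivera-Letelier, Sensitive dependence of Gibbs measures at low temperatures, \emph{Journal of Statistical Physics} \textbf{160} (2015), 1658-1683.

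\bibitem{vER} A. C. D. van Enter and W. M. Ruszel, Chaotic temperature dependence at zero temperature, \emph{Journal of Statistical Physics} \textbf{127} (2007), 567-573.

\bibitem{Fathi} A. Fathi, Weak KAM Theorem in Lagrangian Dynamics, lecture notes, tenth preliminary version (2008).

\bibitem{Herman} M. R. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Commentarii Mathematici Helvetici} \textbf{58} (1983), 453-502.

\bibitem{Holland} C. J. Holland, A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions, \emph{Communications on Pure and Applied Mathematics} \textbf{31} (1978), 509-519.

\bibitem{JKM} H. R. Jauslin, H. O. Kreiss and J. Moser, On the forced Burgers equation with periodic boundary conditions, \emph{Proceedings of Symposia in Pure Mathematics} \textbf{65} (1999), 133-153.

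\bibitem{Kifer1} Y. Kifer, On the principal eigenvalue in a singular perturbation problem with hyperbolic limit points and circles, \emph{Journal of Differential Equations} \textbf{37} (1980), 108-139.

\bibitem{Kifer2} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, \emph{Israel Journal of Mathematics} \textbf{70} (1990), 1-47.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton-Jacobi equations, manuscript (1987).

\bibitem{LTY} Z. Liu, H. V. Tran and Y. Yu, Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems, preprint (2026).

\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Vanishing discount and viscosity selection problems for mechanical Hamilton-Jacobi equations, preprint (2026), arXiv:2609.24009.

\bibitem{SS} E. Sorets and T. Spencer, Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic potentials, \emph{Communications in Mathematical Physics} \textbf{142} (1991), 543-566.

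\bibitem{Tran} H. V. Tran, Hamilton-Jacobi Equations: Theory and Applications, Graduate Studies in Mathematics \textbf{213}, American Mathematical Society (2021).

\bibitem{TZ} S. N. T. Tu and J. Zhang, On the regularity of stochastic effective Hamiltonian, \emph{Proceedings of the American Mathematical Society} (2025).

\end{thebibliography}
}
\end{document}
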